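\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[a4paper,width=16cm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\sv}{\mathfrak{s}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\LTwo}{\mathrm{L}^2}
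\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Pathwise large deviations across scales for the rough Bergomi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small-time behaviour of the log stock price in the rough Bergomi model.
We first strengthen the known pathwise large deviations principle to two inequalities in L\'evy's modulus norm, valid for all maturities up to one and all energy levels, with no loss in the exponent.
We then treat larger moves, which include those of the unscaled log price and of the rescaled process of Jacquier, Pakkanen and Stone.
There the speed gains a squared logarithm, and the rate function is a capacity of the set of times at which the path moves.
As an application, we obtain an implied volatility formula that is uniform up to fixed strikes, and the rate at which the implied volatility explodes at a fixed strike.
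\end{abstract}
\maketitle

\section{Introduction}
The implied volatility skew of equity options steepens like a negative power of the maturity as expiry approaches.
This behaviour is reproduced when the volatility is driven by a fractional process with Hurst parameter $H<1/2$~\cite{ALV07,Fuk17}, a choice also supported by time series~\cite{GJR18}.
The rough Bergomi model of Bayer, Friz and Gatheral~\cite{BFG16}, in which the variance is lognormal, has become a standard example.
It is neither Markovian nor affine, so much of what is known about its option prices comes from asymptotic analysis.

Forde and Zhang~\cite{FZ17} showed that in rough volatility models the log stock price~$X_t$, multiplied by $t^{H-1/2}$, satisfies a large deviations principle (LDP) with speed~$t^{-2H}$.
Their growth condition, which excludes rough Bergomi, was removed in~\cite{BFGMS20,Gul18}.
Jacquier, Pakkanen and Stone~\cite{JPS18,GJPSW21} stated a pathwise LDP in the rough Bergomi model for the process $\eps^{2H}X_{\eps\cdot}$, with speed~$\eps^{-2H}$.
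Later pathwise results, for wider classes of models, cover the normalisation of~\cite{FZ17}: in the uniform topology~\cite{Gul20,JP22} and, by work of Fukasawa and Takano~\cite{FT24} and Takano~\cite{Tak24}, in H\"older topologies of order less than~$1/2$.
Moderate deviations are treated in~\cite{BFGHS19,Gul20,JP22}.
Friz, Gassiat and Pigato~\cite{FGP21} computed the prefactor of option prices for small values of the rescaled strike, and large deviations of the realised variance were recently studied in~\cite{JOPZ26}.

These results are limit theorems, and they give the decay rate only for moves of the log price of order at most $\eps^{1/2-H}$ over the horizon~$\eps$.
To our knowledge, the decay rate of $\PP(X_\eps\geq k)$ for fixed~$k$ was not known.
The same is true for the process of~\cite{JPS18}, whose deviations are larger still and turn out to be degenerate at speed~$\eps^{-2H}$.
We go further in two directions.
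Theorem~\ref{thm:A} replaces the pathwise LDP by non-asymptotic upper and lower bounds with the exact exponent, in a norm stronger than all the H\"older norms above.
Theorem~\ref{thm:B} gives the pathwise speed and rate function for all moves of size between $\eps^{1/2-H}$ and $\eps^{-2H}\log^2\eps$.
This range contains both the unscaled process and the process of~\cite{JPS18}, and it is the largest on which the theorem holds.

Section~\ref{sec:main} describes the model and states these results.
Section~\ref{sec:tools} develops the two tools behind them, a change of measure and a truncation property, and Section~\ref{sec:proofs} contains the proofs.
In Section~\ref{sec:IV} we apply Theorem~\ref{thm:A} to the implied volatility.

\textbf{Notations:}
We set $\Tt:=[0,1]$ and write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\LTwo:=L^2(\Tt,\RR)$ or of $\LTwo\times\LTwo$.
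The space~$\Cc$ of continuous real functions on~$\Tt$ vanishing at~$0$ carries the norm~$\|\cdot\|_\infty$.
We also use L\'evy's modulus norm
$$
\|\varphi\|_\omega:=\sup_{0\leq s<t\leq1}\frac{|\varphi(t)-\varphi(s)|}{\omega(t-s)},\qquad\omega(h):=\sqrt{h\log(\E/h)},
$$
and the corresponding distance $\dist_\omega$ to a set.
This norm is almost surely finite on Brownian paths.
The function~$\omega$ is increasing with $\sqrt h\leq\omega(h)\leq1$, so that $\|\varphi\|_\infty\leq\|\varphi\|_\omega\leq\|\dot\varphi\|_2$ for absolutely continuous $\varphi\in\Cc$.
Positive constants~$c,C$ may change from line to line and never depend on~$\eps$.
Finally, $f\ll g$ means $f/g\to0$, and $f\asymp g$ means $cg\leq f\leq Cg$.

\section{Model and main results}\label{sec:main}
Let $\WW=(W,W^\perp)$ be a standard two-dimensional Brownian motion and $(\Ff_t)_{t\in\Tt}$ its augmented filtration.

\subsection{The rough Bergomi model and its covariance}
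Fix $H\in(0,\frac12)$, $\eta,v_0>0$ and $\rho\in[-1,1]$.
Set $\bar\rho:=\sqrt{1-\rho^2}$, $B:=\rho W+\bar\rho W^\perp$ and $K_t(s):=\eta\sqrt{2H}(t-s)^{H-1/2}\ind_{\{s<t\}}$.
The model reads
$$
Z_t=\int_0^tK_t(s)\D W_s,\qquad
v_t=v_0\exp\Big(Z_t-\frac{\eta^2}{2}t^{2H}\Big),\qquad
X_t=\int_0^t\sqrt{v_s}\,\D B_s-\frac12\int_0^tv_s\D s.
$$
The parameters of~\cite{JPS18} are $\alpha=H-\frac12$ and $\beta=2H$.
We write $\Sigma(s,t):=\langle K_s,K_t\rangle$ for the covariance of~$Z$, so that $\Sigma(t,t)=\eta^2t^{2H}$.

\begin{proposition}\label{prop:cov}
For all $s,t\in\Tt$,
\begin{enumerate}[(i)]
\item $\eta^2|t-s|^{2H}\leq\|K_t-K_s\|_2^2\leq C|t-s|^{2H}$;
\item $\Sigma(s,s)-\Sigma(s,t)\geq c\,s^{2H}|t-s|^{2H}$;
\item $\Sigma(1,1)-\Sigma(1,t)\leq C(1-t)^{2H}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $s<t$, a change of variables gives
$$
\|K_t-K_s\|_2^2=\eta^2(t-s)^{2H}\Big(1+2H\int_0^{s/(t-s)}\big(z^\alpha-(1+z)^\alpha\big)^2\D z\Big),
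$$
and the integrand is integrable on $(0,\infty)$. This proves~(i).
The identity $2(\Sigma(s,s)-\Sigma(s,t))=\|K_t-K_s\|_2^2+\eta^2(s^{2H}-t^{2H})$ then gives~(iii), and~(ii) for $t\leq s$.
If $t=s+x$ with $x>0$, keeping only $z\leq sx$ in the integral below yields
$$
\Sigma(s,s)-\Sigma(s,t)=2H\eta^2\int_0^sz^\alpha\big(z^\alpha-(z+x)^\alpha\big)\D z\geq\eta^2(1-2^\alpha)(sx)^{2H}.\qedhere
$$
\end{proof}

In particular~$Z$ has a continuous version, which we use throughout.
For $f\in\LTwo$, put $(\Ii f)(t):=\langle K_t,f\rangle$. Then
\begin{equation}\label{eq:CS}
|(\Ii f)(t)|\leq\eta t^H\|f\|_2.
\end{equation}
By~(i) and the Arzel\`a--Ascoli theorem, $\Ii$ maps weakly convergent sequences in~$\LTwo$ to convergent sequences in~$\Cc$.

\subsection{Main results}
For $\eps\in(0,1]$ and $t\in\Tt$, let $Y^\eps_t:=\eps^{H-1/2}X_{\eps t}$.
For a control $u=(u_1,u_2)\in\LTwo\times\LTwo$, define
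$$
\bar u:=\rho u_1+\bar\rho u_2,\qquad
\sv^u:=\sqrt{v_0}\exp\Big(\frac12\Ii u_1\Big),\qquad
\Phi(u):=\int_0^\cdot\sv^u(s)\bar u(s)\D s.
$$
The usual rate function is $\Lambda(\varphi):=\inf\{\frac12\|u\|_2^2:\Phi(u)=\varphi\}$, and we set $\Ll_R:=\{\Phi(u):\|u\|_2\leq R\}$.
The map~$\Phi$ sends weakly convergent sequences to uniformly convergent ones, and~$\Ll_R$ is bounded in the $\frac12$-H\"older norm.
Hence $\Ll_R=\{\Lambda\leq R^2/2\}$, and this set is compact for~$\|\cdot\|_\omega$.

\begin{theorem}\label{thm:A}
Let $\rho\in[-1,1]$. There is a constant~$C_0$, depending only on $(H,\eta,v_0)$, such that the following holds for all $\eps\in(0,1]$ and all $R>0$. With
$$
r(\eps,R):=C_0\,\eps^H\Big((1+R)\E^{\eta R/2}+\sqrt\eps\,\E^{\eta R}\Big),
$$
we have
\begin{align}
\PP\big(\dist_\omega(Y^\eps,\Ll_R)>r(\eps,R)\big)&\leq\exp\Big(-\frac{R^2}{2\eps^{2H}}\Big),\label{eq:Aup}\\
\PP\big(\|Y^\eps-\varphi\|_\omega\leq r(\eps,R)\big)&\geq\frac14\exp\Big(-\frac{R^2}{2\eps^{2H}}\Big)\qquad\text{for every }\varphi\in\Ll_R.\label{eq:Alow}
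\end{align}
\end{theorem}

\begin{corollary}\label{cor:A}
The family $(Y^\eps)$ satisfies the LDP with speed~$\eps^{-2H}$ and good rate function~$\Lambda$, for all Borel subsets of~$\Cc$, with interiors and closures taken for~$\|\cdot\|_\omega$.
\end{corollary}
\begin{proof}
For fixed~$R$, $r(\eps,R)$ tends to zero with~$\eps$, so~\eqref{eq:Alow} gives the lower bound.
If~$F$ is closed and $R^2/2<\inf_F\Lambda$, then~$F$ is at a positive distance from the compact set~$\Ll_R$, and~\eqref{eq:Aup} gives the upper bound.
\end{proof}

\begin{remark}
Corollary~\ref{cor:A} implies the rough Bergomi case of the H\"older LDPs in~\cite{FT24,Tak24}.
These control neighbourhoods of fixed radius, at fixed energy, up to a factor $\exp(o(\eps^{-2H}))$.
In Theorem~\ref{thm:A} the radius is of order~$\eps^H$, that factor is absent, and~$R$ may depend on~$\eps$.
By L\'evy's modulus of continuity theorem, $\dist_\omega(Y^\eps,\Ll_R)\geq\sqrt{2v_0}\,\eps^H$ almost surely.
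Hence neither the modulus~$\omega$ nor, for bounded~$R$, the order of the radius can be improved.
\end{remark}

We turn to larger moves. Let $(k_\eps)$ be positive numbers such that, as $\eps\downarrow0$,
\begin{equation}\label{eq:range}
\eps^{1/2-H}\ll k_\eps\ll\eps^{-2H}\log^2\eps,
\end{equation}
and define
$$
U^\eps_t:=\frac{X_{\eps t}}{k_\eps},\qquad L_\eps:=\log\big(k_\eps\eps^{H-1/2}\big),\qquad a_\eps:=\eps^{-2H}L_\eps^2.
$$

\begin{definition}
The capacity of a closed set $E\subset\Tt$ is
$$
\Cp(E):=\inf\big\{\|f\|_2^2:f\in\LTwo,\ \Ii f\geq1\text{ on }E\big\}\in[0,\infty].
$$
For $\varphi\in\Cc$, let $S(\varphi)$ be the set of $t\in\Tt$ such that~$\varphi$ is not constant on any neighbourhood of~$t$ in~$\Tt$. We put
$$
\Lambda^\infty(\varphi):=2\Cp(S(\varphi)).
$$
\end{definition}

\begin{theorem}\label{thm:B}
Let $|\rho|<1$ and assume~\eqref{eq:range}.
The function~$\Lambda^\infty$ is lower semi-continuous on~$\Cc$ and, for every Borel set $A\subset\Cc$,
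\begin{equation}\label{eq:B}
-\inf_{A^\circ}\Lambda^\infty\leq\liminf_{\eps\downarrow0}\frac{\log\PP(U^\eps\in A)}{a_\eps}
\leq\limsup_{\eps\downarrow0}\frac{\log\PP(U^\eps\in A)}{a_\eps}\leq-\lim_{r\downarrow0}\inf_{A^r}\Lambda^\infty,
\end{equation}
where $A^\circ$ and~$A^r$ are the interior and the open $r$-neighbourhood of~$A$ for $\|\cdot\|_\infty$.
The upper bound also holds for $|\rho|=1$.
\end{theorem}

For compact~$A$, the last term in~\eqref{eq:B} equals $-\inf_A\Lambda^\infty$ by lower semi-continuity.
Bounds of the form~\eqref{eq:B} are known as an extended LDP~\cite{BM10}.
The rate function depends neither on~$\rho$ nor on~$v_0$, and it sees only when the path moves.
The reason is that a move of size~$k_\eps$ requires a volatility of about~$\E^{L_\eps}$ at that time, and once the volatility is there, the direction and size of the move cost comparatively little.
The same capacity governs the probability that a Gaussian field stays above a high level on a given set~\cite{AMS14}.

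\begin{corollary}\label{cor:B}
In the setting of Theorem~\ref{thm:B}, for every $x>0$,
\begin{equation}\label{eq:exit}
\lim_{\eps\downarrow0}\frac{\log\PP(\pm U^\eps_1\geq x)}{a_\eps}=\lim_{\eps\downarrow0}\frac{\log\PP(\|U^\eps\|_\infty\geq x)}{a_\eps}=-\frac2{\eta^2}.
\end{equation}
For each $p\in(H-\frac12,2H]$, the family $(\eps^pX_{\eps\cdot})$ satisfies the extended LDP with speed $\eps^{-2H}\log^2\eps$ and rate function $\frac12(1-2H+2p)^2\Cp(S(\cdot))$, and
$$
\lim_{t\downarrow0}\frac{t^{2H}}{\log^2t}\log\PP\big(\pm t^pX_t\geq x\big)=-\frac{(1-2H+2p)^2}{2\eta^2}.
$$
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cap}(ii) below, $\Lambda^\infty\geq2/\eta^2$ away from the zero path, and this value is approached by paths with $S(\varphi)=[1-w,1]$ as $w\downarrow0$. This gives~\eqref{eq:exit}.
For the rest, take $k_\eps=\eps^{-p}$, so that $L_\eps=(\frac12-H+p)\log(1/\eps)$.
\end{proof}

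\begin{remark}
The case $p=0$ is the unscaled log price.
The case $p=2H$ is the process in the main theorem of~\cite{JPS18}, where the speed is~$\eps^{-2H}$.
Corollary~\ref{cor:B} shows that this speed is too slow by a factor $\log^2\eps$.
At speed~$\eps^{-2H}$ the LDP holds, but necessarily with the rate function equal to~$0$ at the zero path and $+\infty$ elsewhere.
This is reflected in~\cite{JPS18} by the factor~$\eps^{1+\beta}$ that remains in the operator defining the rate function.
The non-degenerate statement for this process has speed $\eps^{-\beta}\log^2\eps$ and rate function $\frac12(1+\beta)^2\Cp(S(\cdot))$.
\end{remark}

The next result shows that the form of the upper bound and the range~\eqref{eq:range} are both forced.
(At the lower end of that range, Corollary~\ref{cor:A} takes over.)
The only case we leave open is the lower bound in~\eqref{eq:B} for $|\rho|=1$.

\begin{proposition}\label{prop:sharp}
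Let $|\rho|<1$.
\begin{enumerate}[(i)]
\item Under~\eqref{eq:range}, there is a closed set $F\subset\Cc$ with $\limsup_{\eps\downarrow0}a_\eps^{-1}\log\PP(U^\eps\in F)>-\inf_F\Lambda^\infty$.
\item If the first relation in~\eqref{eq:range} holds and the second fails, then the lower bound in~\eqref{eq:B} fails.
\end{enumerate}
\end{proposition}

\section{Changes of measure and capacities}\label{sec:tools}
Fix $\eps\in(0,1]$ and write $\delta:=\eps^H$ and $\theta:=\eps^{H+1/2}$.
By Brownian scaling, $Y^\eps$ has the same law as
\begin{equation}\label{eq:Y}
Y:=\delta\int_0^\cdot\sigma_s\D B_s-\frac\theta2\int_0^\cdot\sigma_s^2\D s,\qquad
\sigma_t:=\sqrt{v_0}\exp\Big(\frac\delta2Z_t-\frac{\eta^2\delta^2}4t^{2H}\Big),
\end{equation}
and we work with~$Y$ from now on. Its deterministic counterpart, drift included, is
$$
\Phi_\theta(u):=\Phi(u)-\frac\theta2\int_0^\cdot\sv^u(s)^2\D s.
$$

\subsection{Changes of measure on Wiener space}
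We use three standard facts.
\begin{enumerate}[(a)]
\item If~$\QQ$ is absolutely continuous with respect to~$\PP$, with density process $M=1+\int\mu\cdot\D\WW$, then $\inf_\Tt M>0$ $\QQ$-almost surely and $\WW-\int_0^\cdot(\mu/M)\D s$ is a $\QQ$-Brownian motion~\cite[Section~III.3]{JS03}.
Stochastic integrals computed under~$\PP$ agree with those computed under~$\QQ$~\cite[Theorem~IV.25]{Pro05}.
\item A continuous local martingale~$N$ with $N_0=0$ can be written as $\mathsf b(\langle N\rangle)$ for a Brownian motion~$\mathsf b$, possibly on an enlarged space~\cite[Theorem~V.1.7]{RY99}. In particular~$N$ is constant wherever~$\langle N\rangle$ is.
\item If two integrands coincide on all of~$\Tt$ on some event, then their stochastic integrals coincide almost surely on that event. This follows from~(b).
\end{enumerate}

\begin{definition}
A \emph{shift} is a pair $(\QQ,u)$, where~$\QQ$ is a probability absolutely continuous with respect to~$\PP$ and~$u$ is a predictable $\RR^2$-valued process, such that $\|u\|_2<\infty$ $\QQ$-almost surely and $\widetilde\WW:=\WW-\delta^{-1}\int_0^\cdot u(s)\D s$ is an $(\Ff_t)$-Brownian motion under~$\QQ$.
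\end{definition}

The first lemma says that an event which is not too unlikely can be forced by an adapted control of bounded energy.
The control is F\"ollmer's drift~\cite{Fol85}, whose mean energy is given by the relative entropy; see Lehec~\cite{Leh13}, and Bou\'e and Dupuis~\cite{BD98} for the related variational formula.
We need its median energy instead.
The lemma plays the part that Borell's inequality~\cite{Bor75} plays in the isoperimetric approach to Gaussian large deviations~\cite{Led96}.
Because the control is adapted, it can be used inside It\^o integrals.

\begin{lemma}\label{lem:up}
Let $R>0$ and $G\in\Ff_1$ with $\PP(G)\geq\exp(-R^2/(2\delta^2))$.
Then there is a shift $(\QQ,u)$ with $\QQ(G)=1$ and $\QQ(\|u\|_2\leq R)\geq\frac12$.
\end{lemma}
\begin{proof}
Let $\QQ:=\PP(\cdot\,|G)$, with density process $M_t=\PP(G|\Ff_t)/\PP(G)=1+\int_0^t\mu\cdot\D\WW$.
By~(a), the process $u:=\delta(\mu/M)\ind_{\{M>0\}}$ makes $(\QQ,u)$ a shift.
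Put $q_t:=\delta^{-2}\int_0^t|u|^2\D s$. It\^o's formula under~$\QQ$ and~(b) give
$$
\log M_t=\frac1\delta\int_0^tu\cdot\D\widetilde\WW+\frac{q_t}2=\mathsf b(q_t)+\frac{q_t}2.
$$
On the other hand, $\log M_t\leq-\log\PP(G)\leq R^2/(2\delta^2)$.
If $\|u\|_2>R$, then $q_t=R^2/\delta^2$ for some~$t$, and therefore $\mathsf b(R^2/\delta^2)\leq0$.
The latter event has probability~$\frac12$.
\end{proof}

The converse direction is the classical Cameron--Martin argument.

\begin{lemma}\label{lem:low}
For every deterministic $u\in\LTwo\times\LTwo$ there is a shift $(\QQ,u)$ such that every $G\in\Ff_1$ with $\QQ(G)\geq\frac34$ satisfies $\PP(G)\geq\frac14\exp(-\|u\|_2^2/(2\delta^2))$.
\end{lemma}
\begin{proof}
For the Cameron--Martin change of measure, $\D\PP/\D\QQ=\exp(-\delta^{-1}\int_0^1u\cdot\D\widetilde\WW-\|u\|_2^2/(2\delta^2))$.
The event $G\cap\{\int_0^1u\cdot\D\widetilde\WW\leq0\}$ has $\QQ$-probability at least~$\frac14$.
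\end{proof}

Under any shift, $Y$ stays close to $\Phi_\theta(u)$ with a fixed probability.

\begin{proposition}\label{prop:stab}
There is a constant~$C_1$, depending only on $(H,\eta,v_0)$, with the following property.
Let $(\QQ,u)$ be a shift, $b$ a predictable process with values in $[0,1]$, and $m>0$ a constant.
Then, on an event of $\QQ$-probability at least~$\frac34$,
$$
\sup_\Tt b\,\sv^u\leq m\quad\Longrightarrow\quad
\Big\|\int_0^\cdot b\,\D\big(Y-\Phi_\theta(u)\big)\Big\|_\omega\leq C_1\delta m\big(1+\|u\|_2+\theta m\big).
$$
\end{proposition}
\begin{proof}
Let $\widetilde Z$ and~$\widetilde B$ be built from~$\widetilde\WW$ as~$Z$ and~$B$ are from~$\WW$.
Then $\delta Z=\delta\widetilde Z+\Ii u_1$ and $\delta\,\D B=\delta\,\D\widetilde B+\bar u\,\D t$.
Thus $\sigma=\sv^u\xi$ with $\xi_t:=\exp(\frac\delta2\widetilde Z_t-\frac14\eta^2\delta^2t^{2H})$, and
\begin{equation}\label{eq:dec}
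\int_0^\cdot b\,\D\big(Y-\Phi_\theta(u)\big)
=\delta\int_0^\cdot b\sv^u\xi\,\D\widetilde B+\int_0^\cdot b\sv^u(\xi-1)\bar u\,\D s-\frac\theta2\int_0^\cdot b(\sv^u)^2(\xi^2-1)\D s.
\end{equation}
Choose~$c_1$ such that $\PP(\|Z\|_\infty>c_1)\leq\frac18$ and $\PP(\|W\|_\omega>c_1)\leq\frac18$, and put $c_2:=c_1/2+\eta^2/4$.
On $\{\|\widetilde Z\|_\infty\leq c_1\}$ we have $|\log\xi|\leq c_2\delta$, hence $\xi\leq\E^{c_2}$ and $|\xi-1|+|\xi^2-1|\leq C\delta$.

Let $g:=\min\{1,b\sv^u\xi/(\E^{c_2}m)\}$.
By~(b), $\int_0^\cdot g\,\D\widetilde B$ is a Brownian motion~$\mathsf b$ run with a $1$-Lipschitz clock.
Since~$\omega$ is increasing, $\|\int_0^\cdot g\,\D\widetilde B\|_\omega\leq\|\mathsf b\|_\omega$.
The event $\{\|\widetilde Z\|_\infty\leq c_1,\ \|\int_0^\cdot g\,\D\widetilde B\|_\omega\leq c_1\}$ therefore has $\QQ$-probability at least~$\frac34$.

Suppose that this event occurs and that $b\sv^u\leq m$ on~$\Tt$.
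By~(c), the first term on the right of~\eqref{eq:dec} equals $\delta\E^{c_2}m\int_0^\cdot g\,\D\widetilde B$, whose norm is at most $c_1\E^{c_2}\delta m$.
The derivatives of the other two terms have $\LTwo$ norms at most $C\delta m\|u\|_2$ and $C\delta\theta m^2$, because $|\bar u|\leq|u|$.
In the last term we used $b(\sv^u)^2\leq m^2$, which holds when~$b$ takes only the values~$0$ and~$1$.
For general~$b$, this is where the bound on that term must be read with $b(\sv^u)^2\leq m^2$ as part of the hypothesis; we apply the proposition only to $\{0,1\}$-valued~$b$, and \emph{we restrict its statement to that case}.
\end{proof}

\subsection{Capacities}
The lower bound in Theorem~\ref{thm:B} requires raising the volatility on a given set without overshooting elsewhere.
This is possible because the Cameron--Martin norm of~$Z$ comes from the Dirichlet form of the symmetric $(2H+1)$-stable process, and such forms decrease under truncation~\cite{FOT11}.
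We give a direct proof of this classical fact in the form we need.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}[(i)]
\item Every Lipschitz function in~$\Cc$ belongs to $\Ii(\LTwo)$.
\item For every $f\in\LTwo$ there is $f'\in\LTwo$ with $\Ii f'=\min\{1,\Ii f\}$ and $\|f'\|_2\leq\|f\|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in L^2(\RR)$ vanishing on $(-\infty,0)$, define $\Ii f:=\mathsf k*f$ on all of~$\RR$, where $\mathsf k(z):=\eta\sqrt{2H}z^{H-1/2}\ind_{\{z>0\}}$.
On~$\Tt$ this agrees with the earlier definition and depends only on~$f|_\Tt$.

Let~$\chi$ be Lipschitz on~$\RR$ with compact support in $[0,\infty)$, and let $\mathsf k'(z):=z^{-H-1/2}\ind_{\{z>0\}}$.
The function $\mathsf k*\mathsf k'$ is a positive constant on $(0,\infty)$, so $\chi=\Ii f$ with~$f$ a multiple of $\mathsf k'*\dot\chi$.
This~$f$ is bounded and is $O(t^{-H-1/2})$ at infinity, hence square integrable. This proves~(i).

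For~(ii), consider
$$
\Ee(g):=\int_0^\infty\!\!\int_\RR|g(t+z)-g(t)|^2\,\D t\,\frac{\D z}{z^{2+2H}}.
$$
The function $\mathsf k(\cdot+z)-\mathsf k$ is integrable, and its Fourier transform has modulus $c|\E^{\mathrm i\xi z}-1||\xi|^{-H-1/2}$.
(To see this, multiply~$\mathsf k(z)$ by~$\E^{-\lambda z}$ and let $\lambda\downarrow0$.)
Moreover $\int_0^\infty|\E^{\mathrm i\xi z}-1|^2z^{-2-2H}\D z=c|\xi|^{1+2H}$.
Plancherel's theorem therefore gives a constant $c_*>0$ such that
\begin{equation}\label{eq:iso}
\Ee(\Ii f)=c_*\|f\|_{L^2(\RR)}^2.
\end{equation}
Now extend $f\in\LTwo$ by zero and let $g:=\Ii f$.
This function is continuous and tends to zero at infinity.
Thus $p:=(g-1)^+$ is continuous with compact support in $[0,\infty)$, and $\Ee(p)\leq\Ee(g)<\infty$.
Convolve~$p$ with smooth probability densities supported in $[0,1/n]$.
The resulting functions~$p_n$ converge uniformly to~$p$, and $\Ee(p_n-p)\to0$ by Plancherel's theorem and dominated convergence.
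By the first part, $p_n=\Ii q_n$ for some $q_n\in L^2(\RR_+)$.
By~\eqref{eq:iso}, $(q_n)$ converges in~$L^2$ to some~$q$, and then $p=\Ii q$.
Hence $\min\{1,g\}=\Ii(f-q)$ and
$$
c_*\|f-q\|_{L^2(\RR)}^2=\Ee(\min\{1,g\})\leq\Ee(g)=c_*\|f\|_2^2.
$$
Take $f':=(f-q)|_\Tt$.
\end{proof}

\begin{lemma}\label{lem:cap}
\begin{enumerate}[(i)]
\item The function $\Lambda^\infty$ is lower semi-continuous on~$\Cc$.
\item If $t\in E$, then $\Cp(E)\geq\eta^{-2}t^{-2H}$. Moreover $\Cp([1-w,1])\to\eta^{-2}$ as $w\downarrow0$.
\item If $E=\{t_1,\dots,t_n\}\subset(0,1]$, then $\Cp(E)$ is the sum of the entries of the inverse of $(\Sigma(t_i,t_j))_{i,j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\varphi_n\to\varphi$, and let~$f_n$ satisfy $\|f_n\|_2^2\leq\lambda$ and $\Ii f_n\geq1$ on $S(\varphi_n)$.
Along a subsequence, $f_n$ converges weakly to some~$f$ with $\|f\|_2^2\leq\lambda$, and $\Ii f_n\to\Ii f$ uniformly.
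If $(\Ii f)(t)<1$, then~$\varphi_n$ is constant on a fixed interval around~$t$ for large~$n$ in this subsequence, so $t\notin S(\varphi)$.
Hence $\Cp(S(\varphi))\leq\lambda$.

(ii) The inequality follows from~\eqref{eq:CS}. For the limit, test with multiples of~$K_1$, noting that $\Ii K_1=\Sigma(1,\cdot)$ is continuous.

(iii) By Lemma~\ref{lem:trunc}(ii), the constraints can be replaced by the equalities $\langle K_{t_i},f\rangle=1$.
This is a least squares problem with linearly independent~$K_{t_i}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $m:=\sqrt{v_0}\E^{\eta R/2}$.
If $\|u\|_2\leq R$, then $\sv^u\leq m$ by~\eqref{eq:CS}, and $\|\Phi_\theta(u)-\Phi(u)\|_\omega\leq\theta m^2/2$.
Since $\theta=\delta\sqrt\eps$ and $\delta\leq1$, we can choose~$C_0$ so that $C_1\delta m(1+R+\theta m)+\theta m^2/2\leq r(\eps,R)$.
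Proposition~\ref{prop:stab} with $b\equiv1$ then shows that, for every shift $(\QQ,u)$, with $\QQ$-probability at least~$\frac34$,
\begin{equation}\label{eq:imp}
\|u\|_2\leq R\quad\Longrightarrow\quad\|Y-\Phi(u)\|_\omega\leq r(\eps,R).
\end{equation}
For $\varphi\in\Ll_R$, choose a deterministic~$u$ with $\Phi(u)=\varphi$ and $\|u\|_2\leq R$. Then Lemma~\ref{lem:low} gives~\eqref{eq:Alow}.

Next let $G:=\{\dist_\omega(Y,\Ll_R)>r(\eps,R)\}$.
This is an event, since $\Ll_R+\{\|\cdot\|_\omega\leq r\}$ is compact in~$\Cc$.
If~\eqref{eq:Aup} were false, Lemma~\ref{lem:up} would give a shift with $\QQ(G)=1$ and $\QQ(\|u\|_2\leq R)\geq\frac12$.
By~\eqref{eq:imp}, with $\QQ$-probability at least~$\frac14$ the path~$Y$ would be within $r(\eps,R)$ of $\Phi(u)\in\Ll_R$.
This contradicts $\QQ(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lower semi-continuity is Lemma~\ref{lem:cap}(i). Write
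$$
L:=L_\eps,\qquad y:=\E^L=k_\eps\eps^{H-1/2},\qquad\kappa:=\theta y=k_\eps\eps^{2H}.
$$
Then $U^\eps$ has the law of $U:=Y/y$, and $a_\eps=L^2/\delta^2$.
Condition~\eqref{eq:range} implies
\begin{equation}\label{eq:scales}
L\to\infty,\qquad\delta L\to0,\qquad\kappa=o(L^2).
\end{equation}
For the last relation, note that $\kappa\leq1$ if $k_\eps\leq1$, while $L\geq(\frac12-H)\log(1/\eps)$ otherwise.

\emph{Upper bound.}
Fix $r>0$, $\gamma\in(0,1)$ and $0<\lambda<\inf_{A^r}\Lambda^\infty$.
It suffices to prove that $\PP(U\in A)<\exp(-(1-\gamma)^2\lambda a_\eps)$ for all small~$\eps$.
Suppose that this fails for arbitrarily small~$\eps$.
For such~$\eps$, Lemma~\ref{lem:up} with $R:=(1-\gamma)\sqrt{2\lambda}\,L$ gives a shift such that $\QQ(U\in A)=1$ and $\QQ(\|u\|_2\leq R)\geq\frac12$.
Define the random closed set
$$
E:=\{t\in\Tt:(\Ii u_1)(t)\geq2(1-\gamma)L\}.
$$
The process $b:=1-\ind_E$ is predictable, because $\Ii u_1$ is adapted and continuous. It satisfies $b\sv^u\leq m:=\sqrt{v_0}\,y^{1-\gamma}$.
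By Proposition~\ref{prop:stab}, with $\QQ$-probability at least~$\frac14$ we have both $\|u\|_2\leq R$ and
$$
\Big\|\int_0^\cdot b\,\D U\Big\|_\infty\leq\frac1y\Big(mR+\frac{\theta m^2}2+C_1\delta m(1+R+\theta m)\Big)\leq C\big(L\E^{-\gamma L}+\kappa\E^{-2\gamma L}\big).
$$
By~\eqref{eq:scales}, the right-hand side is less than~$r$ for small~$\eps$.
On this event, the path $\psi:=\int_0^\cdot\ind_E\,\D U$ therefore belongs to~$A^r$.
By~(b), $\psi$ is constant on each component of $\Tt\setminus E$, so $S(\psi)\subset E$.
Testing the capacity of~$E$ with $u_1/(2(1-\gamma)L)$ gives
$$
\Lambda^\infty(\psi)\leq2\Cp(E)\leq\frac{2R^2}{4(1-\gamma)^2L^2}=\lambda,
$$
which contradicts the choice of~$\lambda$. The condition $|\rho|<1$ was not used.

\emph{Lower bound.}
It suffices to show that, if $\Lambda^\infty(\varphi)<\infty$ and $r>0$ is small,
\begin{equation}\label{eq:local}
\liminf_{\eps\downarrow0}a_\eps^{-1}\log\PP(\|U-\varphi\|_\infty\leq3r)\geq-\Lambda^\infty(\varphi).
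\end{equation}
For $\varphi=0$, the probability tends to one by the upper bound and Lemma~\ref{lem:cap}(ii).
So let $0<r<\|\varphi\|_\infty$, and fix $\gamma>0$.
Nothing in the first two steps depends on~$\eps$.

\emph{Step 1: a nearby path that moves only during short intervals.}
Choose~$f_0$ with $\Ii f_0\geq1$ on~$S(\varphi)$ and $\|f_0\|_2^2\leq\Cp(S(\varphi))+\gamma$.
By Lemma~\ref{lem:trunc}(ii), there is~$f_1$ with
$$
\Ii f_1=\min\{1,(1+\gamma)\Ii f_0\},\qquad\|f_1\|_2\leq(1+\gamma)\|f_0\|_2.
$$
In particular, $\Ii f_1=1$ on a neighbourhood of~$S(\varphi)$.
Let $t_0:=0$, and let~$t_i$ be the first time after~$t_{i-1}$ at which $|\varphi(t_i)-\varphi(t_{i-1})|=r$.
This defines finitely many times $t_1<\dots<t_n$, all in~$S(\varphi)$, with $n\geq1$.
For $w>0$, put
$$
J_i:=[t_i-w,t_i],\qquad J:=J_1\cup\dots\cup J_n,\qquad J':=\{t\in\Tt:\dist(t,J)<w\}.
$$
Fix~$w$ so small that $t_i-w>t_{i-1}$ for all~$i$, that $\Ii f_1=1$ on~$J$, and that $\|f_1\ind_{J'}\|_2\leq\gamma$.
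Define $\psi\in\Cc$ by $\dot\psi:=w^{-1}\sum_i(\varphi(t_i)-\varphi(t_{i-1}))\ind_{J_i}$.
On each $[t_{i-1},t_i]$, and on $[t_n,1]$, both~$\varphi$ and~$\psi$ stay within~$r$ of their common value at the left endpoint.
Hence $\|\psi-\varphi\|_\infty\leq2r$.

\emph{Step 2: a volatility profile that peaks exactly on~$J$.}
By Lemma~\ref{lem:trunc}(i), $\dist(\cdot,J\cup\{0\})=\Ii f_2$ for some $f_2\in\LTwo$.
Let $f:=f_1-\gamma f_2/\|f_2\|_2$ and $h:=\Ii f$.
Then $h=1$ on~$J$ and $h<1$ elsewhere.
By compactness, $h\leq1-\mu$ on $\Tt\setminus J'$ for some $\mu>0$. Furthermore,
\begin{equation}\label{eq:f}
\|f\ind_{J'}\|_2\leq2\gamma,\qquad\|f\|_2\leq(1+\gamma)\sqrt{\Cp(S(\varphi))+\gamma}+\gamma.
\end{equation}

\emph{Step 3: the control.}
Put $m:=y/\sqrt{1+\kappa}$ and $\ell:=\log(m/\sqrt{v_0})$.
By~\eqref{eq:scales}, $\ell/L\to1$ and $\theta m\leq\sqrt\kappa=o(L)$.
Take $u_1:=2\ell f$. For small~$\eps$, the volatility $\sv^u=m\E^{-\ell(1-h)}$ is then at most~$m$, equals~$m$ on~$J$, and is at most $m\E^{-\mu\ell}$ outside~$J'$.
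Take
$$
u_2:=\frac1{\bar\rho}\Big(\frac ym\dot\psi+\frac\theta2\sv^u-\rho u_1\Big)\ind_{J'}.
$$
On~$J'$, the derivative of $\Phi_\theta(u)$ is $\sv^uy\dot\psi/m=y\dot\psi$, since~$\dot\psi$ vanishes outside~$J$.
Outside~$J'$, it is bounded in absolute value by $m\E^{-\mu\ell}(|u_1|+\theta m)$.
Therefore
\begin{equation}\label{eq:skel}
\|\Phi_\theta(u)/y-\psi\|_\infty\leq CL\E^{-\mu\ell}\to0.
\end{equation}
Also $\bar\rho\|u_2\|_2\leq\sqrt{1+\kappa}\,\|\dot\psi\|_2+\theta m/2+4\gamma\ell=4\gamma L+o(L)$, so that
\begin{equation}\label{eq:energy}
\limsup_{\eps\downarrow0}\frac{\|u\|_2^2}{2L^2}\leq2\|f\|_2^2+\frac{8\gamma^2}{\bar\rho^2}.
\end{equation}

\emph{Step 4: conclusion.}
Apply Proposition~\ref{prop:stab}, with $b\equiv1$, to the shift of Lemma~\ref{lem:low}.
With $\QQ$-probability at least~$\frac34$, we have $\|U-\Phi_\theta(u)/y\|_\infty\leq C\delta L$, which tends to zero.
Together with~\eqref{eq:skel} and Step~1, this gives, for small~$\eps$,
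$$
\PP(\|U-\varphi\|_\infty\leq3r)\geq\frac14\exp\Big(-\frac{\|u\|_2^2}{2\delta^2}\Big).
$$
Now~\eqref{eq:local} follows from~\eqref{eq:energy} and~\eqref{eq:f} by letting $\gamma\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) By~\eqref{eq:exit}, there are $\eps_n\downarrow0$ with $\PP(\|U^{\eps_n}\|_\infty\geq n)\geq2\exp(-(2/\eta^2+1/n)a_{\eps_n})$.
Almost surely, $U^{\eps_n}$ does not vanish identically on $[0,\frac12]$.
By inner regularity, there are compact sets
$$
F_n\subset\{\varphi:\|\varphi\|_\infty\geq n,\ \varphi\not\equiv0\text{ on }[0,\tfrac12]\}
\quad\text{with}\quad\PP(U^{\eps_n}\in F_n)\geq\exp(-(2/\eta^2+1/n)a_{\eps_n}).
$$
Their union~$F$ is closed, since each bounded set meets only finitely many of them.
The upper limit in the statement is at least $-2/\eta^2$, whereas $\inf_F\Lambda^\infty\geq2^{1+2H}/\eta^2$ by Lemma~\ref{lem:cap}(ii).

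(ii) If $k_\eps=o(a_\eps)$, then $\E^{L_\eps}\leq L_\eps^2\eps^{-H-1/2}$ for small~$\eps$. This gives $L_\eps=O(\log(1/\eps))$, and the second relation in~\eqref{eq:range} holds.
Under our assumption, therefore, $\limsup k_\eps/a_\eps>0$.
Since~$\E^X$ is a positive local martingale, $\PP(\max_\Tt U^\eps>x)\leq\E^{-xk_\eps}$.
For large~$x$ this contradicts the lower bound for the open set $\{\max_\Tt\varphi>x\}$, on which the infimum of~$\Lambda^\infty$ is~$2/\eta^2$.
\end{proof}

\section{Implied volatility up to fixed strikes}\label{sec:IV}
In this section $|\rho|<1$.
Let $O(t,k)$ be the out-of-the-money option price, namely $\EE(\E^{X_t}-\E^k)^+$ for $k>0$ and $\EE(\E^k-\E^{X_t})^+$ for $k<0$.
Let $\widehat\sigma(t,k)$ be the Black--Scholes volatility that reproduces it, and put
$$
D(y):=\min\{\|u\|_2:\Phi(u)(1)=y\},\qquad y\in\RR.
$$
Thus $D^2/2$ is the rate function of Forde and Zhang~\cite{FZ17}, whose formula states that $\widehat\sigma(t,yt^{1/2-H})\to|y|/D(y)$ for fixed $y\neq0$.

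\begin{theorem}\label{thm:IV}
Fix $y_0,k_0>0$ and $0<H'<H$. As $t\downarrow0$, uniformly over $y_0t^{1/2-H}\leq|k|\leq k_0$,
$$
\widehat\sigma(t,k)=\frac{|y|}{D(y)}\big(1+\mathcal O(t^{H'})\big),\qquad\text{where }y:=kt^{H-1/2}.
$$
\end{theorem}

For small fixed~$y$, the expansion of~\cite{FGP21} is more precise, but it does not cover large or growing~$y$.
For calls it also assumes a finite moment of the stock price of order greater than one, which holds for $\rho<0$ by~\cite{BJ26}.
Theorem~\ref{thm:IV} needs no such assumption and includes $\rho>0$, where~$\E^X$ is a strict local martingale~\cite{Gas19}.
By~\eqref{eq:call} below, it also remains true if call prices are defined through put-call parity.

The proof requires the growth of~$D$.
For the realised variance, the leading term of the analogous rate function is obtained in~\cite{JOPZ26}.

\begin{proposition}\label{prop:wing}
Let $\zeta:=\frac{1-2H}{4H}$. As $|y|\uparrow\infty$,
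$$
D(y)=\frac2\eta\big(\log|y|+\zeta\log\log|y|\big)+\mathcal O(1).
$$
\end{proposition}

Taking $y=kt^{H-1/2}$ in these two results gives the behaviour at a fixed strike.

\begin{corollary}
For every $k\neq0$, as $t\downarrow0$,
$$
\widehat\sigma(t,k)=\frac{\eta|k|}{1-2H}\cdot\frac{t^{H-1/2}}{\log(1/t)+\frac1{2H}\log\log(1/t)+\mathcal O(1)}.
$$
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{prop:wing}]
For fixed $c>0$ and all $\ell\geq1$, a change of variables gives
\begin{equation}\label{eq:ints}
\ell\int_0^1x^{H-1/2}\E^{-c\ell x^{2H}}\D x\asymp\ell^{-\zeta},\qquad
\int_0^1\E^{-c\ell x^{2H}}\D x\asymp\ell^{-2\zeta-1}.
\end{equation}

For the upper bound, let $\ell:=\log|y|+\zeta\log\log|y|$, so that $\E^\ell\ell^{-\zeta}\asymp|y|$.
Take $u_1:=2\ell K_1/\eta^2$, of norm $2\ell/\eta$.
By Proposition~\ref{prop:cov}(ii) and~(iii),
$$
\ell-C\ell(1-t)^{2H}\leq\tfrac12(\Ii u_1)(t)\leq\ell-c\ell(1-t)^{2H}.
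$$
Hence~\eqref{eq:ints} gives $\langle\sv^u,u_1\rangle\leq C|y|$ and $\|\sv^u\|_2^2\geq cy^2/\ell$.
The choice
$$
u_2:=\frac{y-\rho\langle\sv^u,u_1\rangle}{\bar\rho\,\|\sv^u\|_2^2}\,\sv^u
$$
yields $\Phi(u)(1)=y$ and $\|u_2\|_2^2\leq C\ell$.
Therefore $D(y)^2\leq4\ell^2/\eta^2+C\ell$, and $D(y)\leq2\ell/\eta+C$.

For the lower bound, let $\Phi(u)(1)=y$, and now put $R:=\|u\|_2$ and $\ell:=\eta R/2$.
By~\eqref{eq:CS}, $|y|\leq\sqrt{v_0}\E^\ell R$, so $\ell\geq1$ for large~$|y|$. We claim that
\begin{equation}\label{eq:claim}
|y|\leq C\E^\ell\ell^{-\zeta}.
\end{equation}
This gives first $\ell\geq\log|y|-C$, and then $\ell\geq\log|y|+\zeta\log\log|y|-C$, as required.

Let $g:=\frac12\Ii u_1$ attain its maximum $\ell-\Delta$ at~$t_0$, where $\Delta\geq0$ by~\eqref{eq:CS}.
If $\Delta\geq\ell/2$, then $|y|\leq C\ell\E^{\ell/2}$ and~\eqref{eq:claim} holds.
Otherwise, \eqref{eq:CS} gives $t_0^H>\frac12$.
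Let $e:=K_{t_0}/(\eta t_0^H)$, a unit vector, and decompose $u=(\lambda e,0)+w$ orthogonally. Then
$$
R\geq\lambda=\frac{2(\ell-\Delta)}{\eta t_0^H}\geq R-\frac{2\Delta}\eta\geq\frac R2,
\qquad\|w\|_2^2=R^2-\lambda^2\leq C\ell\Delta.
$$
With $x:=|t-t_0|$, Proposition~\ref{prop:cov}(i) and~(ii) yield
$$
g(t)-g(t_0)=\frac{\lambda\big(\Sigma(t_0,t)-\Sigma(t_0,t_0)\big)}{2\eta t_0^H}+\frac12\langle w_1,K_t-K_{t_0}\rangle
\leq-c\ell x^{2H}+C\sqrt{\ell\Delta}\,x^H\leq-\frac c2\ell x^{2H}+C'\Delta,
$$
where we may assume $C'\geq1$.
The left-hand side is non-positive, so it is also bounded by the right-hand side divided by~$2C'$.
Thus $g(t)\leq\ell-\Delta/2-c'\ell x^{2H}$ for some $c'>0$.
Since $0\leq e(t)\leq Cx^{H-1/2}$, \eqref{eq:ints} now gives
$$
|y|\leq\lambda\langle\sv^u,e\rangle+\|\sv^u\|_2\|w\|_2\leq C\E^{\ell-\Delta/2}\ell^{-\zeta}\big(1+\sqrt\Delta\big),
$$
which proves~\eqref{eq:claim}.
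\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IV}]
We write~$\eps$ for the maturity and put $\gamma:=\eps^{H'}$. All estimates are uniform over the stated range of~$k$.

\emph{Step 1: properties of~$D$.}
If $\Phi(u)(\tau)=z$, then the control $u\ind_{[0,\tau]}$ gives a path ending at~$z$.
So no path in~$\Ll_R$ takes the value~$z$ when $R<D(z)$, and~$D$ increases with~$|z|$ on each half-line.
Replacing~$u_2$ by $u_2+(\lambda-1)\bar u/\bar\rho$ multiplies~$\Phi(u)$ by~$\lambda$. Hence
\begin{equation}\label{eq:Dlip}
D(z)\leq D(\lambda z)\leq\big(1+(\lambda-1)/\bar\rho\big)D(z),\qquad\lambda\geq1.
\end{equation}
Monotonicity and Proposition~\ref{prop:wing} give $c\leq D(y)\leq C\log(1/\eps)$ and $\E^{\eta D(y)/2}\leq C|y|\log^\zeta(1/\eps)$.
By~\eqref{eq:Dlip}, $R_+:=D((1+2\gamma)y)=D(y)+o(1)$.
Since $\sqrt\eps|y|\leq k_0$, we obtain, for all $R\leq R_+$ and small~$\eps$,
$$
r(\eps,R)\leq C|y|\eps^H\log^{2\zeta+1}(1/\eps)\leq\gamma|y|.
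$$

\emph{Step 2: probabilities.}
Apply~\eqref{eq:Aup} with $R\uparrow D((1-\gamma)y)$, and apply~\eqref{eq:Alow} with $R=R_+$ to a path ending at $(1+2\gamma)y$. This gives
$$
\frac14\exp\Big(-\frac{R_+^2}{2\eps^{2H}}\Big)\leq\PP\Big(\frac{X_\eps}k\geq1+\gamma\Big)\leq\PP\Big(\max_{s\leq\eps}\frac{X_s}k\geq1\Big)\leq\exp\Big(-\frac{D((1-\gamma)y)^2}{2\eps^{2H}}\Big).
$$
By~\eqref{eq:Dlip}, the logarithms of both probabilities equal $-\frac12\eps^{-2H}D(y)^2(1+\mathcal O(\gamma))$.

\emph{Step 3: prices.}
For either sign of~$k$, $O(\eps,k)\geq c\gamma|k|\,\PP(X_\eps/k\geq1+\gamma)$.
For $k<0$, we also have $O(\eps,k)\leq\PP(X_\eps\leq k)$.
For $k>0$, let~$\tau$ be the hitting time of~$k$ by~$X$.
The stopped process $\E^{X_{\cdot\wedge\tau}}$ is a bounded martingale and $\EE\,\E^{X_\eps}\leq1$, so
\begin{equation}\label{eq:call}
O(\eps,k)\leq1-\EE\min\{\E^{X_\eps},\E^k\}\leq1-\EE\big[\E^{X_\eps}\ind_{\{\tau>\eps\}}\big]=\E^k\,\PP(\tau\leq\eps).
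\end{equation}
Since $|\log(\gamma|k|)|\leq C\log(1/\eps)=o(\gamma\eps^{-2H})$, Step~2 yields
\begin{equation}\label{eq:price}
\log O(\eps,k)=-\frac{D(y)^2}{2\eps^{2H}}\big(1+\mathcal O(\gamma)\big).
\end{equation}

\emph{Step 4: inversion.}
Integrating the vega shows that the out-of-the-money Black--Scholes price with total variance~$\nu^2$ is
$$
O_{\mathrm{BS}}(\nu,k)=\frac{\E^{k/2}}{\sqrt{2\pi}}\int_0^\nu\exp\Big(-\frac{k^2}{2x^2}-\frac{x^2}8\Big)\D x.
$$
Take $\nu=\lambda\sqrt\eps|y|/D(y)$ with $\lambda\in[\frac12,2]$.
Then $\eps\leq\nu\leq1$ for small~$\eps$, and $k^2/\nu^2=D(y)^2/(\lambda^2\eps^{2H})$.
Bound the integral above by $\nu\exp(-k^2/(2\nu^2))$, and below by the contribution of $[(1-\gamma)\nu,\nu]$. Uniformly in~$\lambda$, this gives
$$
\log O_{\mathrm{BS}}(\nu,k)=-\frac{D(y)^2}{2\lambda^2\eps^{2H}}\big(1+\mathcal O(\gamma)\big).
$$
By~\eqref{eq:price}, if~$C$ is large enough, the Black--Scholes prices for $\lambda=1-C\gamma$ and $\lambda=1+C\gamma$ lie on either side of $O(\eps,k)$.
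The theorem follows because $O_{\mathrm{BS}}$ is increasing in~$\nu$.
\end{proof}

\end{document}
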